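# The general solution of the Gauss–Codazzi system for isothermic surfaces and the Björling problem in the large

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a representation of Weierstrass type for all isothermic surfaces in $\mathbb R^3$ over a convex parameter domain. The data are three complex functions, subject only to support and decay conditions, and the surface is read off from the solution of a linear integral equation. Every $C^\infty$ isothermic surface arises in this way, without any assumption of analyticity or smallness. Conversely, all data yield a surface on the whole domain whose only singularities are isolated branch points and ends, and generic data yield an immersion. It follows that the Björling problem with holomorphic data of any size is solvable on an explicit and optimal domain.

The proof combines the $\bar\partial$-dressing method with a construction of exact solutions of the Lax pair from formal ones. The singularities are controlled by the Lorentzian signature and the positivity of a Hankel matrix.

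## 1. Introduction

A surface is isothermic if its curvature lines form a conformal coordinate net. Quadrics, surfaces of revolution and surfaces of constant mean curvature are examples. To find all isothermic surfaces means to solve the Gauss–Codazzi system

$$u_{xx}+u_{yy}=-kl,\qquad k_y=l\,u_y,\qquad l_x=k\,u_x. \tag{1}$$

Cieśliński, Goldstein and Sym [9] showed that this system is integrable. Their discovery led to the description of isothermic surfaces as curved flats [8], to the interpretation of Darboux transformations as dressing [7], and to the discrete theory of Bobenko and Pinkall [2].

These methods produce many solutions, but they have not produced the general one. Minimal surfaces are all given by the Weierstrass formula, and surfaces of constant mean curvature by the method of Dorfmeister, Pedit and Wu [11]. That method needs a Lax pair with two poles in the spectral parameter (see [3]), and the Lax pair of (1) has only one. Dressing the plane by loops that are holomorphic at this pole gives only real analytic surfaces, whereas the cylinder over any smooth plane curve is isothermic. Inverse scattering [1, 19] requires decay along a whole line.

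Bücking and Matthes [6] pointed out that the construction of isothermic surfaces from suitable data is an open problem, the difficulty being that (1) is partly elliptic and partly hyperbolic. They solved an analytic Björling problem in a thin neighbourhood of the initial curve, and they showed that the solution is a limit of discrete isothermic surfaces. Two problems remain.

**Problem 1.** Construct all smooth isothermic surfaces over a given domain from unconstrained data by linear operations.

**Problem 2.** Determine how far the solution of the Björling problem extends, and which singularities it develops.

*We solve the first problem for every convex domain, and the second for data that extend holomorphically to a convex domain. In both cases the surface comes from one linear integral equation, and it is immersed apart from isolated branch points and ends.*

The precise statements are Theorems 2 and 3. For the linearization of (1) at the plane, the representation reads

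$$k=\frac1\pi\operatorname{Re}\!\int\rho_1(\lambda)e^{\lambda x}\,d^2\lambda,\quad l=\frac1\pi\operatorname{Re}\!\int\rho_2(\lambda)e^{i\lambda y}\,d^2\lambda,\quad u_x-iu_y=\frac1\pi\int\rho_3(\lambda)e^{\lambda(x+iy)}\,d^2\lambda .$$

Theorem 2 is thus a nonlinear version of Ehrenpreis' fundamental principle [13], and convexity enters for the same reason as there. Like the holomorphic potentials of [11], the data $\rho_j$ are not determined by the surface. As in [6], we treat parametrized surfaces, so singular points of the curvature line net are excluded.

Several of our tools are well known. The passage from a $\bar\partial$-problem to a Lax pair is the dressing method of Zakharov and Manakov [21]. Formal diagonalization goes back to Drinfeld and Sokolov [12], and integrating each matrix entry in its direction of decay is a standard device in scattering theory [1]. Birkhoff strata were used to study singularities by Segal and Wilson [18], and in surface theory by Brander, Rossman and Schmitt [5].

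The closest predecessors of our results seem to be the following. Fokas [14] represents solutions of integrable boundary value problems by Riemann–Hilbert problems, as a nonlinear form of Ehrenpreis' principle; his spectral functions are constrained by a global relation. Domrin [10] describes all local holomorphic solutions of soliton equations of parabolic type and extends them meromorphically in the space variable. Brander and Dorfmeister [4] solve the Björling problem for constant mean curvature by loop groups.

The proof has two new parts. The first attaches spectral data to an arbitrary smooth solution on an open convex set. The second shows that the integral equation can fail to be uniquely solvable only at isolated points, and determines the surface near them.

Section 2 recalls the Lax pair. Section 3 constructs surfaces from spectral data, and Section 4 analyses their singular points. Section 5 constructs spectral data from flat connections. The main results are deduced in Section 6, and Section 7 treats the Christoffel and Darboux transformations.

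## 2. Smooth Isothermic Surfaces

### 2.1. Coordinates and notation

Throughout, $\Omega\subset\mathbb R^2$ is open and convex. We use the coordinates $z=x+iy$ and, as in [6], $\xi=(x-y)/2$, $\eta=(x+y)/2$. The spectral parameter is $\lambda\in\mathbb C$, and $\bar\partial=\partial/\partial\bar\lambda$. A function of $\lambda$ is *rapidly decreasing* if it is bounded and $O(|\lambda|^{-r})$ for every $r$. If it also depends on a point of a parameter domain, such estimates are meant locally uniformly in that point.

We equip $\mathbb C^5$ with the bilinear form $\langle v,w\rangle=v_1w_1+\dots+v_4w_4-v_5w_5$ and identify $\mathbb R^3$ with the real span of $e_1,e_2,e_3$. The adjoint of a matrix $X$ for this form is $X^\dagger$. Let $G\cong \mathrm{SO}(5,\mathbb C)$ be the special orthogonal group of the form and $\mathfrak g$ its Lie algebra. Put

$$(v\wedge w)\zeta=\langle w,\zeta\rangle v-\langle v,\zeta\rangle w,\qquad R_{ij}=e_i\wedge e_j,\qquad S_i=e_5\wedge e_i\qquad(i,j\le4),$$

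$$\sigma=\operatorname{diag}(1,1,1,-1,-1),\qquad A(z)=xS_1+yR_{24},\qquad a=e_1-e_5,\qquad b=e_4+ie_2 .$$

The matrices $A(z)$ commute, and $\sigma A\sigma=-A$. The vectors $a,\sigma a,b,\bar b,e_3$ form a common eigenbasis, with

$$e^{-\lambda A(z)}a=e^{\lambda x}a,\qquad e^{-\lambda A(z)}b=e^{i\lambda y}b.$$

The word *diagonal* refers to this basis. The diagonal elements of $\mathfrak g$ are spanned by $S_1$ and $R_{24}$.

### 2.2. Definition and equations

**Definition 1.** A smooth map $F$ from an open subset of $\mathbb R^2$ to $\mathbb R^3$ is an *isothermic surface* if $|F_x|=|F_y|=e^u$ for some function $u$, if $F_x\perp F_y$, and if $F_{xy}$ is tangential.

Let $N$ be the unit normal and $e^{-u}k$, $e^{-u}l$ the principal curvatures. The frame $\Psi=(e^{-u}F_x,e^{-u}F_y,N)\in\mathrm{SO}(3)$ satisfies

$$\Psi^{-1}d\Psi=(u_yR_{12}+kR_{31})\,dx+(-u_xR_{12}+lR_{32})\,dy. \tag{2}$$

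The integrability condition of (2) is (1). On a connected domain, the functions $u_x,u_y,k,l$ determine $F$ up to a similarity; see [6, Lemma 1].

We regard $\mathrm{SO}(3)$ as a subgroup of $G$ and set $\Phi_0=\Psi e^{-uS_4}$. Computing the commutators gives

$$Q:=\Phi_0^{-1}d\Phi_0=[dA,P],\qquad P=-kS_3+lR_{34}-u_xR_{14}+u_yS_2 . \tag{3}$$

The form $\lambda\,dA+Q$ is flat for every $\lambda$: the term of order $\lambda^2$ in its curvature vanishes since the $A(z)$ commute, the term of order $\lambda$ vanishes by the Jacobi identity, and $Q$ is flat. This is the Lax pair of [9, 8].

## 3. Surfaces from Spectral Data

### 3.1. The data

**Definition 2.** *Spectral data* on $\Omega$ are triples $\rho=(\rho_1,\rho_2,\rho_3)$ of continuous functions $\mathbb C\to\mathbb C$ that vanish for $|\lambda|\le1$ and for which

$$X_z(\lambda)=\rho_1(\lambda)e^{\lambda x}\,a\wedge e_3+\rho_2(\lambda)e^{i\lambda y}\,e_3\wedge b+\rho_3(\lambda)e^{\lambda z}\,b\wedge a \tag{4}$$

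is rapidly decreasing for $z\in\Omega$.

With the seminorms $\sup_{z\in K,\lambda}|\lambda|^r|X_z(\lambda)|$, for compact $K\subset\Omega$, these triples form a separable Fréchet space $\mathcal D(\Omega)$.

For matrix functions put $X^c(\lambda)=\overline{X(\bar\lambda)}$ and $X^t(\lambda)=\sigma X(-\lambda)\sigma$. For vector functions put $\varphi^c(\lambda)=\overline{\varphi(\bar\lambda)}$ and $\varphi^t(\lambda)=\sigma\varphi(-\lambda)$. Define

$$W_z=\tfrac14\big(X_z+X_z^c-X_z^t-X_z^{ct}\big). \tag{5}$$

Then $W_z$ is $\mathfrak g$-valued, $W_z^c=W_z$ and $W_z^t=-W_z$. Moreover $W_z=e^{-\lambda A(z)}We^{\lambda A(z)}$ with $W$ independent of $z$.

### 3.2. The integral equation

For rapidly decreasing $g$ let $\mathcal Cg(\lambda)=\frac1\pi\int g(\mu)(\lambda-\mu)^{-1}d^2\mu$. This function lies in $W^{1,p}_{\rm loc}$ for all $p<\infty$ and satisfies $\bar\partial\mathcal Cg=g$; see [20, Ch. I]. For every $r$,

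$$\mathcal Cg(\lambda)=\frac1\pi\sum_{j<r}\lambda^{-j-1}\int\mu^jg(\mu)\,d^2\mu+O(|\lambda|^{-r-1}). \tag{6}$$

By the Arzelà–Ascoli theorem, $T_z\varphi=\mathcal C(W_z\varphi)$ is a compact operator on the continuous $\mathbb C^5$-valued functions on the Riemann sphere. It depends smoothly on $z$, since derivatives in $z$ only multiply the terms of $W_z$ by powers of $\lambda$. Our integral equation, for a matrix function $m$, is

$$m(z,\lambda)=I+\frac1\pi\int_{\mathbb C}\frac{W_z(\mu)\,m(z,\mu)}{\lambda-\mu}\,d^2\mu. \tag{7}$$

**Definition 3.** A point $z$ is *regular* for $\rho$ if $I-T_z$ is injective, and *singular* otherwise. The set of singular points is denoted by $\Sigma$.

The set $\Sigma$ is closed in $\Omega$. On its complement, (7) has a unique solution, which is smooth in $z$.

A *solution at $z$* will mean a continuous vector or matrix function with $\bar\partial\varphi=W_z\varphi$ in the sense of distributions. Solutions lie in $W^{1,p}_{\rm loc}$, so the product rule applies. We use the following facts repeatedly.

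- If $\varphi,\psi$ are solutions, then so are $\varphi^c$ and $\varphi^t$, and $\langle\varphi,\psi\rangle$ is entire.
- The kernel of $I-T_z$ consists of the solutions that tend to zero at infinity.
- If there is an invertible matrix solution $m$ with $m\to I$, then $z$ is regular and $m$ solves (7). Indeed, $m^{-1}\varphi$ is entire for every solution $\varphi$.

### 3.3. The surface

**Proposition 1.** *On $\Omega\setminus\Sigma$, the solution of (7) satisfies $m(z,0)=\Psi e^{-uS_4}$ with a smooth real function $u$ and a smooth map $\Psi$ into $\mathrm{SO}(3)$. The map*

$$F_\rho(z)=xe_1+ye_2+e^{u}\,\partial_\lambda m(z,0)\,(e_4+e_5) \tag{8}$$

*is an isothermic surface with frame $\Psi$ and conformal factor $u$. If $m=I+m_1/\lambda+O(|\lambda|^{-2})$, then $m_1$ agrees with $P$ in (3) up to a diagonal matrix.*

*Proof.* The functions $m^\dagger m$ and $\det m$ are entire with limits $I$ and $1$, so $m$ is $G$-valued. By uniqueness, $m^c=m^t=m$. Hence $m_1\in\mathfrak g$ is real and anticommutes with $\sigma$.

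Put $\Phi=e^{\lambda A}m$. Both $\Phi$ and $d\Phi$ satisfy $\bar\partial(\cdot)=W(\cdot)$, so $\Phi^{-1}d\Phi=\lambda m^{-1}dA\,m+m^{-1}dm$ is entire. Liouville's theorem gives

$$\Phi^{-1}d\Phi=\lambda\,dA+[dA,m_1]. \tag{9}$$

The matrix $m(z,0)$ is real and commutes with $\sigma$, so it lies in $\mathrm O(3)\times\mathrm O(1,1)$. For real $\lambda$, the matrix $m$ is real, whence $m_{55}^2\ge1$. For imaginary $\lambda$ we have $m=\sigma\bar m\sigma$. The first three entries of the unit vector $me_4$ are then imaginary and the last two are real, whence $m_{44}^2\ge1$. Since $m\to I$, continuity gives $m_{44},m_{55}\ge1$ at $\lambda=0$. Together with $\det m=1$, this proves $m(z,0)=\Psi e^{-uS_4}=:\Phi_0$.

Up to a diagonal matrix, $m_1$ is a real combination of $S_3,R_{34},R_{14},S_2$. Comparing coefficients in (9) at $\lambda=0$ shows that $m_1$ has the form stated, with two functions $k,l$ for which (2) holds.

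Finally, $\Phi$ is holomorphic for $|\lambda|<1$. The matrix $Y=(\partial_\lambda\Phi)\Phi^{-1}|_{\lambda=0}$ is real and anticommutes with $\sigma$, and (8) says that $F_\rho=Y(e_4+e_5)\in\mathbb R^3$. By (9), $dY=\Phi_0\,dA\,\Phi_0^{-1}$. Thus $dF_\rho=e^u\Psi(e_1dx+e_2dy)$, and (2) shows that $F_\rho$ is isothermic. ∎

To first order in $\rho$ we have $m_1=\frac1\pi\int W_z$, which gives the formulas in the introduction.

## 4. The Singular Points

### 4.1. Statement of the result

**Theorem 1.** *For every $\rho\in\mathcal D(\Omega)$, the set $\Sigma$ is discrete. Near $z_0\in\Sigma$, the functions $k,l$ are bounded, and there is an integer $\nu\neq0$ such that*

$$\partial_zF_\rho=(z-z_0)^{2\nu}Z(z),\qquad Z\text{ Lipschitz},\quad Z(z_0)\ne0. \tag{10}$$

So $F_\rho$ has a branch point of order $2\nu$ if $\nu>0$, and an end of multiplicity $2|\nu|-1$ if $\nu<0$. By (2), the normal extends continuously to $z_0$.

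### 4.2. Normal form

Let $o$ be one of the null vectors $e_4\pm e_5$, and let $o'=\frac12(e_4\mp e_5)$, so that $\langle o,o'\rangle=1$. For an integer $\kappa>0$ define $H(\lambda)\in G$ by

$$H(\lambda)o=\lambda^{-\kappa}o,\qquad H(\lambda)o'=\lambda^{\kappa}o',\qquad H(\lambda)e_j=e_j\quad(j\le3).$$

**Lemma 1.** *At a singular point $z_0$ there are a choice of $o$, an even $\kappa\geq2$ and a $G$-valued solution $M$ with*

$$M(\lambda)=\big(I+O(1/|\lambda|)\big)H(\lambda).$$

*The solutions that are $O(|\lambda|^{-\kappa})$ are the multiples of $\varphi_0=Mo$. We have $\varphi_0^c=\varphi_0$ and $\varphi_0^t=-\varphi_0$, and the $\psi_j=Me_j$, $j\le3$, can be chosen with $\psi_j^c=\psi_j^t=\psi_j$.*

We call $\kappa$ the *type* of $z_0$.

*Proof.* Cut off $W_{z_0}$ to a small disc, or to the exterior of a large one. Then (7) is solved by a Neumann series. So invertible matrix solutions exist near every point of the sphere, of the form $I+O(1/|\lambda|)$ near infinity. They define a holomorphic vector bundle, which is a sum of line bundles by Grothendieck's theorem [15]. This means that there are solutions

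$$\varphi_j=\lambda^{d_j}\big(v_j+O(1/|\lambda|)\big),\qquad d_1\le\dots\le d_5,$$

which are linearly independent at each $\lambda\in\mathbb C$, and whose leading coefficients $v_j$ form a basis. Every solution of polynomial growth is a combination of them with polynomial coefficients. Their determinant is entire and has no zeros, so $\sum d_j=0$.

Let $L_i=\operatorname{span}\{v_j:d_j\le i\}$. This is the space of limits of $\lambda^{-i}\varphi$ for solutions $\varphi=O(|\lambda|^i)$. It is therefore invariant under $\sigma$ and under conjugation. By Liouville's theorem, $L_i\perp L_{i'}$ if $i+i'<0$.

Since $z_0$ is singular, $L_{-1}\neq0$. This space is real and isotropic, and the signature is Lorentzian, so it is a null line. Being $\sigma$-invariant, it is spanned by one of the two vectors $o$. Thus $d_1=-\kappa<0\le d_2$. From $L_{\kappa-1}\perp o$ we get $d_5\ge\kappa$. Now $\sum d_j=0$ forces

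$$(d_1,\dots,d_5)=(-\kappa,0,0,0,\kappa),\qquad L_0=o^\perp.$$

Choose solutions $\varphi_0\sim\lambda^{-\kappa}o$, $\psi_j\to e_j$ and $\varphi'\sim\lambda^\kappa o'$. By averaging we may assume $\psi_j^c=\psi_j^t=\psi_j$. Liouville's theorem gives

$$\langle\varphi_0,\varphi_0\rangle=\langle\varphi_0,\psi_j\rangle=0,\qquad\langle\psi_i,\psi_j\rangle=\delta_{ij},\qquad\langle\varphi_0,\varphi'\rangle=1.$$

The $\langle\varphi',\psi_j\rangle$ are polynomials of degree less than $\kappa$. Subtract $\sum_j\langle\varphi',\psi_j\rangle\psi_j$ from $\varphi'$. For the new $\varphi'$, the polynomial $\langle\varphi',\varphi'\rangle$ has degree less than $2\kappa$; subtract $\frac12\langle\varphi',\varphi'\rangle\varphi_0$. Neither step changes the leading term of $\varphi'$. The matrix $M$ that maps $o,e_j,o'$ to $\varphi_0,\psi_j,\varphi'$ is now orthogonal and has the stated asymptotics. Its determinant is constant, hence equal to $1$.

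The restriction of $M$ to a large circle is contractible in $G$, and it is homotopic to the restriction of $H$. The latter is $\kappa$ times a full rotation of a plane, and so represents $\kappa$ in $\pi_1(G)=\mathbb Z/2$. Hence $\kappa$ is even. The symmetries of $\varphi_0$ follow from its uniqueness. ∎

### 4.3. The model problem

We use Birkhoff's factorization theorem in the Wiener algebra of the unit circle ([17, Ch. 8], [3, Section 2]). A loop $\gamma$ of determinant one can be written as $\gamma_-\operatorname{diag}(\mu^{d_j})\gamma_+$ with $\sum d_j=0$, where $\gamma_+$ is holomorphic and invertible inside the circle, and $\gamma_-$ outside, including infinity. The loops with all $d_j=0$ form an open set, the *big cell*. On it the factors with $\gamma_-(\infty)=I$ are unique and depend analytically on $\gamma$.

**Lemma 2.** *If $\kappa$ is even and $\theta=x+iy\ne0$, then $\gamma^\theta(\mu)=e^{-\mu A(\theta)}H(\mu)$ lies in the big cell.*

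*Proof.* Write $A=A(\theta)$. If the claim fails, some $d_j$ is negative. Then there is $\varphi\ne0$, holomorphic outside the circle and zero at infinity, with $\varphi=e^{-\mu A}HE$ for some $E$ holomorphic inside. By the form of $H$,

$$HE=p(\mu)\,o+\text{holomorphic},\qquad p(\mu)=\sum_{j=1}^\kappa p_j\mu^{-j},\qquad\langle o,HE\rangle=O(\mu^\kappa)\ \text{ at }0.$$

The function $\varphi$ equals its principal part at $0$, that is,

$$\varphi(\mu)=\operatorname*{Res}_{\zeta=0}\frac{p(\zeta)e^{-\zeta A}o}{\mu-\zeta}.$$

Introduce the odd entire function

$$\beta(t)=\frac{\langle o,e^{tA}o\rangle}{t}=\frac{\cos ty-\cosh tx}{t}.$$

Then

$$\langle o,HE\rangle=\langle o,e^{\mu A}\varphi\rangle=\sum_{j=1}^\kappa\frac{(-1)^{j-1}p_j}{(j-1)!}\,\beta^{(j-1)}(\mu).$$

This vanishes to order $\kappa$ at $0$, and $p\neq0$. So the matrix $\big(\beta^{(i+j)}(0)\big)_{0\le i,j<\kappa}$ is singular.

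On the other hand, the even derivatives of $\beta$ vanish at $0$, and

$$\beta^{(2j+1)}(0)=-\frac12\int_{-y^2}^{x^2}w^j\,dw.$$

After the even indices are separated from the odd ones, the matrix becomes

$$-\frac12\begin{pmatrix}0&\Gamma\\ \Gamma&0\end{pmatrix},\qquad \Gamma=\Big(\int_{-y^2}^{x^2}w^{i+j}dw\Big)_{0\le i,j<\kappa/2}.$$

The Gram matrix $\Gamma$ is positive definite because $x^2+y^2>0$. This is a contradiction. ∎

### 4.4. Proof of Theorem 1

Let $z_0$ be singular, with $M$ and $H$ as in Lemma 1. Write $z-z_0=s\theta$ with $s>0$ and $|\theta|=1$. Then $M_z=e^{-\lambda A(z-z_0)}M$ is a solution at $z$.

The Neumann series also gives invertible solutions $h_z=I+O(1/|\lambda|)$ at $z$ on a fixed region $|\lambda|>R$, uniformly for $z$ near $z_0$. For small $s$, the function

$$\gamma(\mu)=h_z(\mu/s)^{-1}M_z(\mu/s)H(s)$$

is holomorphic for $\frac12\le|\mu|\le2$. Since $H(\mu/s)H(s)=H(\mu)$, it equals $\gamma^\theta+O(s)$ there, and hence also in the Wiener norm on the unit circle.

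By Lemma 2, the loops $\gamma^\theta$ with $|\theta|=1$ form a compact subset of the big cell. Therefore $\gamma=\gamma_-\gamma_+$ with $\gamma_\pm=\gamma_\pm^\theta+O(s)$, uniformly in $\theta$. Set

$$m(z,\lambda)=\begin{cases}h_z(\lambda)\,\gamma_-(s\lambda),&|\lambda|\ge1/s,\\ M_z(\lambda)\,H(s)\,\gamma_+(s\lambda)^{-1},&|\lambda|\le1/s.\end{cases} \tag{11}$$

Both factors continue holomorphically across the circle, and the two expressions agree near it. So $m$ is an invertible solution that tends to $I$. Thus $z$ is regular, and $\Sigma$ is discrete.

By the first line of (11), $m_1=s^{-1}\gamma^\theta_{-,1}+O(1)$, where $\gamma^\theta_{-,1}$ is the coefficient of $1/\mu$ in $\gamma^\theta_-$. The loop $\gamma^\theta$ commutes with the reflection along $e_3$, and by uniqueness so does $\gamma^\theta_-$. Therefore $k=-(m_1)_{35}$ and $l=(m_1)_{34}$ are bounded.

By the second line of (11), the norm $e^{|u|}$ of $m(z,0)$ is comparable to the norm $s^{-\kappa}$ of $H(s)$. A punctured disc is connected, so $u-2\nu\log s$ is bounded for one of the choices $2\nu=\pm\kappa$. By (1), this function also has a bounded Laplacian. Its singularity is therefore removable, and its gradient is bounded. Hence

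$$2u_z=\frac{2\nu}{z-z_0}+O(1).$$

For $F=F_\rho$, equation (2) gives

$$F_{z\bar z}=\tfrac14e^u(k+l)N,\qquad F_{zz}=2u_zF_z+\tfrac14e^u(k-l)N .$$

So $Z=(z-z_0)^{-2\nu}F_z$ has a bounded gradient, and $|Z|$ is bounded above and below. This proves (10). ∎

### 4.5. Generic data

**Proposition 2.** *Let $\mathcal E$ be a separable Fréchet space that is continuously included in $\mathcal D(\Omega)$ and contains all compactly supported data. Then the $\rho\in\mathcal E$ without singular points form a dense $G_\delta$ subset.*

*Proof.* Regularity on a given compact set is an open condition, so the set is a $G_\delta$. To prove density, we show that singular points impose three real conditions.

Let $z_0$ be singular of type $\kappa$ for $\rho_0$, with $\varphi_0,\psi_j$ as in Lemma 1. By (6), the kernel of

$$L(z,\rho)\varphi=\Big(\varphi-T_z\varphi,\ \Big(\int\lambda^jW_z\varphi\,d^2\lambda\Big)_{0\le j\le\kappa-2}\Big)$$

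consists of the solutions that are $O(|\lambda|^{-\kappa})$. Choose a bounded functional $\ell$ with $\ell(\varphi_0)=1$. At $(z_0,\rho_0)$, the Fredholm operator $(L,\ell)$ is injective, so it has a bounded left inverse $\Pi$. For nearby $(z,\rho)$ define

$$\varphi(z,\rho)=\big(\Pi\circ(L(z,\rho),\ell)\big)^{-1}\Pi(0,1).$$

This function depends smoothly on $(z,\rho)$, equals $\varphi_0$ at $(z_0,\rho_0)$, and spans $\ker L(z,\rho)$ whenever that kernel is not zero. Put

$$\Theta_j(z,\rho)=\operatorname{Re}\int\big\langle(W_z[\rho]-W_{z_0}[\rho_0])\varphi(z,\rho),\psi_j\big\rangle\,d^2\lambda,\qquad j=1,2,3.$$

If $z$ has type $\kappa$ for $\rho$, the integrand is $\bar\partial\langle\varphi,\psi_j\rangle$, and $\langle\varphi,\psi_j\rangle=O(|\lambda|^{-2})$. By (6), $\Theta(z,\rho)=0$ in that case.

Consider a compactly supported variation of $\rho_0$, with induced variations $\dot X$ and $\dot W$ at $z_0$. By (5) and the symmetries in Lemma 1, the derivative of $\Theta_j$ at $(z_0,\rho_0)$ is

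$$\operatorname{Re}\int\langle\dot W\varphi_0,\psi_j\rangle\,d^2\lambda=\operatorname{Re}\int\langle\dot X\varphi_0,\psi_j\rangle\,d^2\lambda.$$

Suppose that $c\in\mathbb R^3$ is orthogonal to all these derivatives. Then $\langle X\varphi_0,\sum c_j\psi_j\rangle=0$ for $|\lambda|>1$, both for $X=a\wedge e_3$ and for $X=b\wedge a$. Letting $\lambda\to\infty$ gives $\langle Xo,c\rangle=0$. Since

$$(a\wedge e_3)o=\mp e_3,\qquad(b\wedge a)o=\pm b-a,$$

we get $c_3=0$ and $c_1=\pm ic_2$, so $c=0$.

Hence there are three directions $\rho^1,\rho^2,\rho^3$ in whose span the derivative of $\Theta$ is invertible. This remains true on a neighbourhood of $B\times\mathcal U$, with $B$ a closed disc about $z_0$ and $\mathcal U$ an open neighbourhood of $\rho_0$.

For $\rho\in\mathcal U$, the pairs $(z,t)\in B\times\mathbb R^3$ with small $t$ and $\Theta(z,\rho+\sum t_i\rho^i)=0$ lie on a smooth surface. Its projection to $\mathbb R^3$ has measure zero. Thus the relatively closed set of those $\rho\in\mathcal U$ for which $\Theta(\cdot,\rho)$ has a zero in $B$ is nowhere dense.

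For each $\kappa$, countably many sets $B\times\mathcal U$ cover all pairs $(z,\rho)$ of type $\kappa$. Baire's theorem completes the proof. ∎

## 5. The Abstract Representation Result

### 5.1. Statement of the result

We now construct spectral data from a flat connection $\lambda\,dA+Q$ on an open convex set $D\subset\mathbb R^2$. Two cases are treated together.

**(S)** Here $D=\Omega$, the map $A$ is as before, and $Q$ is the form (3) of a smooth isothermic surface. We let $\iota$ be the identity of $D$.

**(H)** Here $D\subset\mathbb C$ is invariant under the conjugation $\iota$. Its points are denoted by $\xi$, and $A=\xi(S_1-R_{24})$. We take $Q=Q^0(\xi)\,d\xi$, with $Q^0$ holomorphic and, for real $\xi$, with values in $\mathfrak k=\mathfrak{so}(3)\oplus\mathbb RS_4$.

In both cases $A$ is real linear and diagonal, and $A(v)$ has five distinct eigenvalues for some vector $v$. The form $Q$ has zero diagonal, and $\lambda\,dA+Q$ is flat. The equation

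$$dm=m(\lambda\,dA+Q)-\lambda\,dA\;m \tag{12}$$

says that $\Phi=e^{\lambda A}m$ satisfies $d\Phi=\Phi(\lambda\,dA+Q)$. For each $\lambda$, its solutions on $D$ form a space of dimension $25$. The equation is invariant under $m\mapsto m^t$ and under $m\mapsto m^c$, where now $m^c(p,\lambda)=\overline{m(\iota p,\bar\lambda)}$. We fix a point $p_0=\iota p_0$ in $D$.

**Proposition 3.** *There is a smooth solution $m:D\times\mathbb C\to G$ of (12), with $m\to I$ as $\lambda\to\infty$, such that*

$$\bar\partial m\;m^{-1}=e^{-\lambda A}We^{\lambda A}$$

*is rapidly decreasing. Here $W$ is formed as in (4) and (5) from three functions $\rho_j$ that vanish for $|\lambda|\le1$.*

*If $Q_i\to Q$ locally in $C^\infty$, the $W_i$ can be chosen so that $|\lambda|^re^{-\lambda A}(W_i-W)e^{\lambda A}\to0$ for every $r$, uniformly in $\lambda$ and locally uniformly on $D$.*

The proof takes up the remainder of this section.

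### 5.2. Formal solutions

**Lemma 3.** *Equation (12) has a formal solution $\hat m=I+\sum_{j\ge1}\hat m_j\lambda^{-j}$ with smooth coefficients on $D$.*

*Proof.* We first determine $h=\sum_{j\ge0}h_j\lambda^{-j}$, with $h_0=I$ and $h_j$ off-diagonal for $j\ge1$, such that the formal one-form $\Lambda=\sum_{j\ge0}\Lambda_j\lambda^{-j}$ defined by

$$dh=h(\lambda\,dA+Q)-(\lambda\,dA+\Lambda)h$$

has $\Lambda(v)$ diagonal. At order $\lambda^{-j}$ this requires

$$[h_{j+1},A(v)]-\Lambda_j(v)=\partial_vh_j-h_jQ(v)+\sum_{i<j}\Lambda_i(v)h_{j-i}.$$

Since $A(v)$ has distinct eigenvalues, this determines $h_{j+1}$ and $\Lambda_j(v)$.

The form $\lambda\,dA+\Lambda$ is gauge equivalent to $\lambda\,dA+Q$, and hence flat. For any vector $w$,

$$\partial_v\Lambda(w)-\partial_w\Lambda(v)+[\lambda A(v)+\Lambda(v),\Lambda(w)]=0.$$

The first non-zero coefficient of the off-diagonal part of $\Lambda(w)$ would therefore commute with $A(v)$, which is impossible. So $\Lambda$ is diagonal and closed. Also $\Lambda_0=Q+[h_1,dA]$ has zero diagonal and thus vanishes. Write $\Lambda=d\Xi$ with $\Xi(p_0)=0$. Then $\hat m=e^\Xi h$ is the required series. ∎

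Let $\hat m^{(r)}$ be the sum of the terms of $\hat m$ up to order $\lambda^{-r}$.

### 5.3. Exact solutions on small discs

**Lemma 4.** *Let $K\subset D$ be compact and convex, and let $r\ge1$. There are $R$ and $C$ such that, for every $|\lambda_0|\ge R$, equation (12) has a solution that is holomorphic in $|\lambda-\lambda_0|<1$ and satisfies $|m-\hat m^{(r)}|\le C|\lambda|^{-r}$ on $K$.*

*Proof.* On $K$ write $m=Z\hat m^{(r)}$. Then (12) becomes

$$dZ=Z(\lambda\,dA+E)-\lambda\,dA\,Z,\qquad E=O(|\lambda|^{-r}).$$

Let $a_1,\dots,a_5$ be the diagonal entries of $A$, and put $\alpha_{ij}=a_i-a_j$. Choose $p_{ij}\in K$ at which $\operatorname{Re}(\lambda_0\alpha_{ij})$ is minimal. Integration along a segment shows that every solution satisfies

$$Z_{ij}(p)=e^{\lambda\alpha_{ij}(p_{ij}-p)}Z_{ij}(p_{ij})+\int_{p_{ij}}^pe^{\lambda\alpha_{ij}(q-p)}(ZE)_{ij}(q).$$

On the segment we have $\operatorname{Re}\lambda_0\alpha_{ij}(q-p)\le0$. For $|\lambda-\lambda_0|<1$, the exponentials are therefore bounded independently of $\lambda_0$. If $Z_{ij}(p_{ij})=c\,\delta_{ij}$ for all $i,j$, it follows that

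$$\sup_K|Z-cI|\le C|\lambda|^{-r}\sup_K|Z|.$$

Take $c=0$ and $R$ large. Then the linear map $m\mapsto(Z_{ij}(p_{ij}))_{i,j}$ is injective on the $25$-dimensional space of solutions, and hence bijective. It depends holomorphically on $\lambda$. The solution with $c=1$ has the required properties. ∎

### 5.4. Gluing and normalization

Call a smooth solution of (12), defined for large $|\lambda|$, *admissible* if $m-I=O(1/|\lambda|)$ and $\bar\partial m$ is rapidly decreasing.

*Existence of an admissible solution.* Exhaust $D$ by compact convex sets $K_r$. Let $B_j$ be the unit discs about the Gaussian integers $\lambda_j$, and let $\chi_j$ be a subordinate partition of unity consisting of translates of one function.

By Lemma 4 there are radii $R_r\uparrow\infty$ with the following property. If $|\lambda_j|\ge R_r$, there is a solution, holomorphic on $B_j$, with

$$|m-\hat m^{(r')}|\le|\lambda|^{-r'}\quad\text{on }K_r\times B_j\quad\text{for all }r'<r.$$

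Let $m^j$ be this solution for the $r$ with $R_r\le|\lambda_j|<R_{r+1}$. Then $m=\sum\chi_jm^j$ solves (12) for large $|\lambda|$, and $m-I=O(1/|\lambda|)$. For each fixed $r'$,

$$\bar\partial m=\sum_j\bar\partial\chi_j\,\big(m^j-\hat m^{(r')}\big)=O(|\lambda|^{-r'})$$

on every compact subset of $D$. So $m$ is admissible.

*Symmetries.* The average of $m,m^c,m^t,m^{ct}$ is admissible. We may thus assume $m^c=m^t=m$.

*Values in $G$.* By (12), the matrix $C=mm^\dagger$ satisfies

$$C(p)=e^{-\lambda A(p-p_0)}C(p_0)e^{\lambda A(p-p_0)}.$$

For large $|\lambda|$, define $C^{-1/2}$ at $p_0$ by the binomial series, and at other points by the same conjugation. Then $C^{-1/2}m$ solves (12). On each compact set and for sufficiently large $|\lambda|$, the matrix $C^{-1/2}(p)$ is also given by the binomial series in $C(p)$. Hence $C^{-1/2}m$ is admissible. It is orthogonal, has determinant one for large $|\lambda|$, and keeps the symmetries. We rename it $m$.

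*Small $\lambda$.* Choose $R\geq1$ so large that $m(p_0,\lambda)$ is defined and close to $I$ for $|\lambda|\ge R$. Replace this matrix by $\exp\big(\chi(|\lambda|)\log m(p_0,\lambda)\big)$, where the smooth function $\chi$ is $0$ up to $R$ and $1$ from $R+1$ on. Extend it to $D$ by solving (12).

Now $m$ is defined and $G$-valued for all $\lambda$. For $\Phi=e^{\lambda A}m$, the matrix $W=\bar\partial\Phi\,\Phi^{-1}$ does not depend on $p$, because $\lambda\,dA+Q$ is holomorphic in $\lambda$. It lies in $\mathfrak g$, vanishes for $|\lambda|\le1$, and satisfies $W^c=W$ and $W^t=-W$. Furthermore $e^{-\lambda A}We^{\lambda A}=\bar\partial m\,m^{-1}$ is rapidly decreasing.

*Removal of the diagonal.* The diagonal part $W^\circ$ of $W$ is smooth and rapidly decreasing. Put $\delta=\mathcal CW^\circ$ and replace $m$ by $e^{-\delta}m$. This replaces $W$ by $e^{-\delta}(W-W^\circ)e^{\delta}$ and preserves the properties just listed.

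The new $W$ takes values in the sum of the eight root spaces of $\mathfrak g$. The two symmetries permute these spaces in orbits of sizes $2,2,4$, represented by $a\wedge e_3$, $e_3\wedge b$ and $b\wedge a$. So $W$ has the form (5), where $\rho_1,\rho_2,\rho_3$ are $2,2,4$ times the coefficients of these three vectors.

*Continuity.* Each constant above depends on finitely many derivatives of $Q$ on a compact set. For a convergent sequence $Q_i$, the radii $R_r$ and $R$ can thus be chosen independently of $i$. The points $p_{ij}$ and the cut-off functions do not depend on $Q$, and with these choices fixed, every step is continuous in $Q$. So $W_i\to W$ locally uniformly in $\lambda$, and all decay estimates are uniform in $i$. This gives the asserted convergence and completes the proof of Proposition 3. ∎

## 6. The General Solution and the Björling Problem

### 6.1. Main result

**Theorem 2.** *Let $\Omega\subset\mathbb R^2$ be open and convex.*

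1. *For every $\rho\in\mathcal D(\Omega)$, equations (7) and (8) define an isothermic surface $F_\rho$ on the complement of a discrete set, which consists of branch points and ends of the form (10).*
2. *For $\rho$ in a dense $G_\delta$ subset of $\mathcal D(\Omega)$, the surface $F_\rho$ is an immersion of all of $\Omega$.*
3. *Every smooth isothermic surface $F:\Omega\to\mathbb R^3$ is similar to $F_\rho$ for some $\rho\in\mathcal D(\Omega)$ without singular points.*

*Proof.* Part 1 is Proposition 1 together with Theorem 1, and part 2 is Proposition 2.

For part 3, apply Proposition 3 in case (S). The root components of $e^{-\lambda A}We^{\lambda A}$ are rapidly decreasing, so $\rho\in\mathcal D(\Omega)$. At each $z$, the function $m(z,\cdot)$ is an invertible solution that tends to $I$. Hence $z$ is regular, and $m$ solves (7). Comparing (9) with (12) shows that $F_\rho$ and $F$ have the same form $Q$. They are therefore similar. ∎

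**Remark 1.** If $\rho$ and $\rho'$ give the same form $Q$, then $g=\Phi'\Phi^{-1}$ depends only on $\lambda$, and $W'=gWg^{-1}+\bar\partial g\,g^{-1}$. So the data of a surface are unique up to gauge transformations of the $\bar\partial$-problem.

**Remark 2.** Convexity cannot be dropped from part 3. The decay conditions in Definition 2 pass from a set to its convex hull, so $F_\rho$ extends to the hull. A conformal map into a plane need not do so.

### 6.2. From Björling data to Cauchy data

Let $f:J\to\mathbb R^3$ be a regular analytic curve on an open interval, with an analytic unit normal field $n$. The Björling problem of [6, Theorem 1] asks for an isothermic surface with $F=f(\xi)$ and $N=n(\xi)$ on the line $\eta=0$.

Since $F_\xi=F_x-F_y$, the data determine the conformal factor $u^0$ and the frame $\Psi^0$ on that line:

$$u^0=\log\frac{|f'|}{\sqrt2},\qquad\Psi^0(e_1-e_2)=\sqrt2\,\frac{f'}{|f'|},\qquad\Psi^0e_3=n.$$

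We call

$$Q^0=(\Psi^0)^{-1}(\Psi^0)'-(u^0)'S_4:J\to\mathfrak k$$

the *Cauchy data*. They determine $(f,n)$ up to a similarity, and every analytic map $J\to\mathfrak k$ occurs.

Let $D\subset\mathbb C$ be open, convex and invariant under conjugation, with $D\cap\mathbb R=J$. Let $\mathcal B(D)$ be the space of Cauchy data that extend holomorphically to $D$, with the topology of locally uniform convergence on $D$. For example, $Q^0\in\mathcal B(D)$ if $f$ and $n$ extend holomorphically and $\langle f',f'\rangle$ has no zeros in $D$. Define the open convex set

$$\Omega_D=\{(\xi,\eta):\ \xi+i\eta\in D,\ \ \xi+\eta\in J,\ \ \xi-\eta\in J\}.$$

### 6.3. Global solution of the Björling problem

**Theorem 3.** *Let $Q^0\in\mathcal B(D)$.*

1. *The Björling problem has a real analytic solution $F$ on $\Omega_D\setminus\Sigma$, where $\Sigma$ is a discrete set of branch points and ends of the form (10) that does not meet $\eta=0$. It is similar to a surface $F_\rho$.*
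2. *Let $Q^0_i\to Q^0$ in $\mathcal B(D)$ and let $K\subset\Omega_D\setminus\Sigma$ be compact. Then the solutions $F_i$ are regular on $K$ for large $i$, and up to similarities they converge to $F$ in $C^\infty(K)$.*
3. *For $Q^0$ in a dense $G_\delta$ subset of $\mathcal B(D)$, the set $\Sigma$ is empty.*

In particular, entire data give a solution on the whole plane. Data that are holomorphic for $|\operatorname{Re}\xi|+|\operatorname{Im}\xi|<R$ give a solution on the whole square $|\xi|+|\eta|<R$, whatever their size. By the uniqueness in [6, Theorem 1], $F$ is the analytic continuation of the local solution found there.

*Proof.* Apply Proposition 3 in case (H). It yields $\rho$ such that

$$\rho_1e^{\lambda\xi},\qquad\rho_2e^{-i\lambda\xi},\qquad\rho_3e^{(1-i)\lambda\xi}$$

are rapidly decreasing for complex $\xi\in D$. Let $\mathcal E$ be the separable Fréchet space of all data with this property. For real $\xi,\eta$ we have

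$$x=\xi+\eta,\qquad-y=\xi-\eta,\qquad z=(1-i)(\xi+i\eta).$$

Hence $\mathcal E$ is continuously included in $\mathcal D(\Omega_D)$, and Theorem 2 provides a surface $F_\rho$ on $\Omega_D\setminus\Sigma$.

For data in $\mathcal E$, the matrix $e^{-\lambda A}We^{\lambda A}$ is still rapidly decreasing at complex points $(x,y)$ near $\Omega_D$, and near the points $(\xi,-\xi)$ with $\xi\in D$. The operator $T$ depends holomorphically on $(x,y)$ there. In particular, $F_\rho$ is real analytic.

At every point $(\xi,-\xi)$ with $\xi\in D$, the function $m$ of Proposition 3 is an invertible solution that tends to $I$. So $I-T$ is invertible at these points, and $m$ solves (7). For real $\xi$, a comparison of (9) and (12) shows that $F_\rho$ has the Cauchy data $Q^0$. After a similarity it solves the Björling problem. This proves part 1.

Part 2 follows from the continuity statement in Proposition 3 and the stability of the invertibility of $I-T_z$. Note that $F$ and $\Sigma$ do not depend on the choice of $\rho$. The surface is fixed by analytic continuation, and by Theorem 1, $\Sigma$ is the set of points near which $u$ is unbounded.

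For part 3, fix a compact set $K\subset\Omega_D$. By part 2, the Cauchy data with $\Sigma\cap K=\emptyset$ form an open set. By Baire's theorem, it suffices to show that this set is dense.

Let $Q^0$ be given, with data $\rho\in\mathcal E$. Take any convex, conjugation invariant, open $D'\Subset D$ with $K\subset\Omega_{D'}$. By Proposition 2 there are $\rho^{(i)}\to\rho$ in $\mathcal E$ without singular points in $\Omega_D$. For large $i$, their operators $I-T$ are invertible at all points $(\xi,-\xi)$ with $\xi\in\overline{D'}$. The Cauchy data $[S_1-R_{24},m_1]$ of $F_{\rho^{(i)}}$ therefore belong to $\mathcal B(D')$, and they converge uniformly on $D'$ to $Q^0$.

By Runge's theorem, each of these Cauchy data is a limit in $\mathcal B(D')$ of polynomials with coefficients in $\mathfrak k$. By part 2, applied to $D'$, sufficiently close polynomials give solutions that are regular on $K$. Letting $D'$ exhaust $D$ proves density. ∎

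**Remark 3.** The domain $\Omega_D$ is optimal. For planar solutions, $k=l=0$ and $u_x-iu_y$ is an arbitrary holomorphic function of $\xi+i\eta\in D$. For cylinders, $u=l=0$ and $k$ is an arbitrary holomorphic function of $x\in D$ that is real on $J$; the same holds with $l$ and $-y$ in place of $k$ and $x$. By giving these functions double poles on $\partial D$, one obstructs the continuation across any prescribed boundary point of $\Omega_D$.

**Remark 4.** Singular points do occur. Invert the cylinder $(\cos(x+c),\sin(x+c),y+c)$ in the unit sphere about $(1,0,0)$. The result has an end at $(\xi,\eta)=(0,-c)$. Its Cauchy data are holomorphic wherever

$$4\sin^2\frac{c+\xi}2+(c-\xi)^2\ne0.$$

For small $c>0$, the zeros with $|\xi|<2c$ are $\xi=\pm ic\big(1+c^2/12+O(c^4)\big)$. They lie outside $D=\{|\operatorname{Re}\xi|+|\operatorname{Im}\xi|<c(1+c^2/24)\}$, while the end lies in $\Omega_D$.

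## 7. Transformations

The solution of (7) also gives the classical transforms of $F=F_\rho$ without any integration. The formulas are the usual ones for an extended frame; compare [7]. Put $o_\pm=e_4\pm e_5$, and let $\Phi$, $\Phi_0$ and $Y$ be as in the proof of Proposition 1.

**Corollary 1.** *The Christoffel transform of $F$ is $F^\star=-Yo_-$.*

*Proof.* From $dY=\Phi_0\,dA\,\Phi_0^{-1}$ we get $dF^\star=e^{-2u}(F_x\,dx-F_y\,dy)$. ∎

**Corollary 2.** *Let $\lambda\ne0$ be real or imaginary. For a constant null vector $c$ write*

$$\Phi_0(z)\Phi(z,\lambda)^{-1}c=w+\alpha o_++\beta o_-,\qquad w\in\mathbb C^3.$$

*Choose $c$ so that $g=w/(\lambda\alpha)$ is real at one point. As long as $\alpha\neq0$, the map $F^+=F+g$ solves the equation of the Darboux transformation with parameter $4/\lambda^2$, in the normalization of [6]. All Darboux transforms arise in this way.*

*Proof.* By (9), the null vector $\chi=\Phi_0\Phi^{-1}c$ satisfies $d\chi=-\lambda\,dY\chi$, where $2Y=F\wedge o_--F^\star\wedge o_+$. Thus

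$$dw=-\lambda(\alpha\,dF-\beta\,dF^\star),\qquad d\alpha=-\tfrac\lambda2\langle dF^\star,w\rangle,\qquad4\alpha\beta=-\langle w,w\rangle.$$

It follows that

$$dF^+=-\frac{\lambda^2}4\big(\langle g,g\rangle\,dF^\star-2\langle dF^\star,g\rangle g\big).$$

This is the Darboux equation. Its coefficients are real, and the value of $g$ at one point can be prescribed by the choice of $c$. ∎

## References

[1] R. Beals, R. R. Coifman, Scattering and inverse scattering for first order systems, *Comm. Pure Appl. Math.* 37 (1984), 39–90.

[2] A. I. Bobenko, U. Pinkall, Discrete isothermic surfaces, *J. Reine Angew. Math.* 475 (1996), 187–208.

[3] D. Brander, J. Dorfmeister, Generalized DPW method and an application to isometric immersions of space forms, arXiv:math/0604247.

[4] D. Brander, J. Dorfmeister, The Björling problem for non-minimal constant mean curvature surfaces, *Comm. Anal. Geom.* 18 (2010), 171–194.

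[5] D. Brander, W. Rossman, N. Schmitt, Holomorphic representation of constant mean curvature surfaces in Minkowski space: consequences of non-compactness in loop group methods, arXiv:0804.1596.

[6] U. Bücking, D. Matthes, Constructing solutions to the Björling problem for isothermic surfaces by structure preserving discretization, arXiv:1506.07337.

[7] F. E. Burstall, Isothermic surfaces: conformal geometry, Clifford algebras and integrable systems, arXiv:math/0003096.

[8] F. Burstall, U. Hertrich-Jeromin, F. Pedit, U. Pinkall, Curved flats and isothermic surfaces, *Math. Z.* 225 (1997), 199–209.

[9] J. Cieśliński, P. Goldstein, A. Sym, Isothermic surfaces in $E^3$ as soliton surfaces, *Phys. Lett. A* 205 (1995), 37–43.

[10] A. V. Domrin, Meromorphic extension of solutions of soliton equations, *Izv. Math.* 74 (2010), 461–480.

[11] J. Dorfmeister, F. Pedit, H. Wu, Weierstrass type representation of harmonic maps into symmetric spaces, *Comm. Anal. Geom.* 6 (1998), 633–668.

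[12] V. G. Drinfeld, V. V. Sokolov, Lie algebras and equations of Korteweg–de Vries type, *J. Soviet Math.* 30 (1985), 1975–2036.

[13] L. Ehrenpreis, *Fourier Analysis in Several Complex Variables*, Wiley, 1970.

[14] A. S. Fokas, *A Unified Approach to Boundary Value Problems*, SIAM, 2008.

[15] A. Grothendieck, Sur la classification des fibrés holomorphes sur la sphère de Riemann, *Amer. J. Math.* 79 (1957), 121–138.

[16] U. Hertrich-Jeromin, *Introduction to Möbius Differential Geometry*, Cambridge University Press, 2003.

[17] A. Pressley, G. Segal, *Loop Groups*, Oxford University Press, 1986.

[18] G. Segal, G. Wilson, Loop groups and equations of KdV type, *Publ. Math. IHÉS* 61 (1985), 5–65.

[19] C.-L. Terng, K. Uhlenbeck, Poisson actions and scattering theory for integrable systems, *Surveys in Differential Geometry* IV (1998), 315–402.

[20] I. N. Vekua, *Generalized Analytic Functions*, Pergamon, 1962.

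[21] V. E. Zakharov, S. V. Manakov, Construction of higher-dimensional nonlinear integrable systems and of their solutions, *Funct. Anal. Appl.* 19 (1985), 89–101.
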